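\documentclass{JHEP3}
\usepackage{amsmath,amssymb}

\newcommand{\eV}{\epsilon_V}
\newcommand{\eH}{\epsilon_H}
\newcommand{\En}{{\cal E}}
\newcommand{\Pre}{{\cal P}}
\newcommand{\Dd}{\Delta_\downarrow}
\newcommand{\Du}{\Delta_\uparrow}
\newcommand{\tr}{{\rm tr}}

\title{A Covariant No-Go Theorem for Inflation in Type IIA String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We rule out inflation in classical type IIA Calabi-Yau orientifolds with fluxes, D6-branes and O6-planes, without assuming slow roll, homogeneity or isotropy. The bound $\eV\ge\frac{27}{13}$ of Hertzberg, Kachru, Taylor and Tegmark constrains only the slope of the potential. We show that it is the static limit of a covariant inequality, $R_{\mu\nu}u^\mu u^\nu-\Box s\ge\frac{54}{13}(u\cdot\partial s)^2$, where $s$ combines the volume and dilaton moduli. This holds in every solution, with arbitrary axions, gauge fields and relativistic D-branes. It implies that the number of e-folds along a worldline of a suitable congruence obeys $N<0.984+1.096\ln(H_i/H_f)$ while the Hubble rate decreases. The coefficient $13/(72\sqrt{17}-285)\approx1.096$ is the best that the volume and dilaton scalings allow. We also bound the size of any region with equation of state near $-1$. In a flat FRW universe with homogeneous geometric moduli, accelerated expansion lasts less than $2.24$ e-folds. We quantify what extra ingredients must supply to evade these results, and give the analogous theorem in type IIB.
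}

\begin{document}

\section{Introduction}

Inflation \cite{Guth,Linde,AS} accounts for the size and smoothness of the Universe by a long period in which the Hubble rate $H$ changes little. This is a statement about the geometry of spacetime, and a scalar field rolling slowly on a flat potential is only one way to arrange it. To conclude that a class of string compactifications cannot describe the early Universe, one has to exclude the geometry, whatever the mechanism behind it.

A natural class to examine is that of Calabi-Yau orientifolds of massive type IIA string theory. Their effective action is known \cite{Grimm}, and fluxes can stabilize their geometric moduli at large volume and weak coupling \cite{DGKT}. Hertzberg, Kachru, Taylor and Tegmark (HKTT) \cite{HKTT} proved that the potential of any such model satisfies $\eV\equiv\frac12|\nabla\ln V|^2\ge\frac{27}{13}$ wherever $V>0$. Their scaling argument has since been extended to curved internal spaces, other sources and other dimensions \cite{Haque,Caviezel,Flauger,WZ,AH}, and it is part of the evidence for the de Sitter swampland conjecture \cite{OOSV}. A recent review is \cite{Andriot}.

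A bound on $\eV$ excludes slow-roll inflation. It does not by itself exclude inflation, since several mechanisms work on steep potentials. These include rapid turning in a curved field space \cite{Brown,AP}, relativistic brane motion \cite{DBI}, friction from gauge fields \cite{Chromo}, and rapid oscillation \cite{DM}. There are also models built from scalars with spatial gradients \cite{Gruzinov,Solid}. The IIA models have a curved field space, D-branes, gauge fields and many scalars, so none of these possibilities can be dismissed in advance.

Two lines of work go beyond the slope of the potential. Shiu, Tonioni and Tran \cite{STT1,STT2} bound $\eH=-\dot H/H^2$ at late times in FRW cosmologies of scalars and axions with exponential couplings. These bounds are asymptotic and assume homogeneous fields. Wesley and Steinhardt \cite{Wesley,SW}, Russo and Townsend \cite{RT}, and Tonioni \cite{Tonioni} constrain acceleration by means of energy conditions in the higher-dimensional theory. Such conditions fail in the presence of O6-planes.

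Here we prove a no-go theorem that applies to every solution of the classical IIA theory, over any interval of time and with no symmetry assumed. We first show that the HKTT bound is the static limit of a covariant energy inequality, in which the O6-planes cancel exactly. We then use the Raychaudhuri equation to turn this into a bound on the number of e-folds,
\begin{equation}
N<0.984+1.096\,\Dd+0.023\,\Du ,
\label{intro}
\end{equation}
where $\Dd$ and $\Du$ are the total fall and total rise of $\ln H$. Inflation needs $N\sim60$ with $\Dd$ of order a few, so it cannot occur by any of the mechanisms above. We work in the same approximation as \cite{HKTT}: the theory is classical, the volume is large, the coupling is weak, and the local backreaction of the sources is neglected.

Some of the tools are borrowed. The scaling direction in moduli space is that of \cite{HKTT}. Bounding e-folds by a differential inequality for a modulus goes back to \cite{Wesley,SW}. Using the geodesics of a rescaled metric to absorb a Laplacian is familiar in Riemannian geometry \cite{ShenYe} and for Bakry-\'Emery spacetimes \cite{Case,GW,WW}, and an auxiliary metric also appears in \cite{Tonioni}. Smeared strong energy inequalities for classical scalars were derived in \cite{BFK}. What is new, to our knowledge, is the energy inequality for orientifolds and the bounds that follow from it.

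Section \ref{Setup} describes the models and recalls the slow-roll bound. Section \ref{Nogo} derives the energy inequality and the no-go theorem, together with versions for other observers and for flat or closed universes. In Section \ref{Evade} we ask what is needed to evade the theorem, and show by example that its constants are optimal in a precise sense. Type IIB is treated in Section \ref{IIB}, and Section \ref{Disc} contains a discussion. The brane actions are analyzed in Appendix \ref{App}.

\section{Type IIA Compactifications}\label{Setup}

We use mostly plus signature and set the reduced Planck mass to one. The string frame action is
\begin{equation}
S=\frac12\int d^{10}x\sqrt{-G}\Big[e^{-2\phi}\Big(R_{10}+4(\partial\phi)^2-\tfrac12|H_3|^2\Big)-\tfrac12\sum_p|F_p|^2\Big]+S_{\rm branes}+S_{\rm O6}+S_{\rm top}.
\label{action}
\end{equation}
The sum over R-R field strengths includes the Romans mass $F_0$. The term $S_{\rm top}$ collects the Chern-Simons and Wess-Zumino couplings, which do not involve the metric or dilaton. The O6-planes fill spacetime and wrap fixed 3-cycles, with action proportional to $+\int e^{-\phi}\sqrt{-G_7}$.

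In $S_{\rm branes}$ we allow any number of D$p$-branes and anti-D$p$-branes with $p\le6$, in arbitrary motion. Each has the full Dirac-Born-Infeld (DBI) action
\begin{equation}
-\mu_p\int d^{p+1}\xi\,e^{-\phi}\sqrt{-\det(G_{ab}+{\cal F}_{ab})}.
\label{DBI}
\end{equation}
We also allow fundamental strings, and Yang-Mills fields on stacks of D6-branes at rest. Objects that do not fill spacetime are treated as a smooth gas.

\subsection{Compactification}

The metric and dilaton take the form
\begin{equation}
ds_{10}^2=\tau^{-2}g_{\mu\nu}\,dx^\mu dx^\nu+\rho\,\hat g_{mn}(y;z)\,dy^mdy^n,\qquad e^{-\phi}=\tau\rho^{-3/2}.
\label{ansatz}
\end{equation}
Here $\hat g$ is a Calabi-Yau metric of unit volume with shape moduli $z^a$, and $\rho$ and $\tau$ are the volume and dilaton moduli of \cite{HKTT}. The Einstein frame metric $g_{\mu\nu}$ and the \emph{geometric moduli} $\rho,\tau,z^a$ are arbitrary smooth functions of $x$.\footnote{Any compensating shifts of $dy^m$ that accompany the $z^a$ are independent of $g_{\mu\nu}$, $\rho$ and $\tau$. Orthonormal frames below are understood to be adapted to them.} The standard reduction \cite{Grimm,HKTT} gives
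\begin{align}
{\cal L}&=\tfrac12R-\tfrac12g^{\mu\nu}P_{\mu\nu}+{\cal L}_m,\label{L4}\\
P_{\mu\nu}&=\tfrac32\,\partial_\mu\!\ln\rho\,\partial_\nu\!\ln\rho+2\,\partial_\mu\!\ln\tau\,\partial_\nu\!\ln\tau+{\cal G}_{ab}(z)\,\partial_\mu z^a\partial_\nu z^b ,
\end{align}
where ${\cal G}_{ab}$ is positive and independent of $\rho$ and $\tau$.

The matter Lagrangian ${\cal L}_m$ is the integral over the compact space of all the form field, brane and O6-plane terms. It contains the potential, the kinetic terms of the axions and vectors, and the open string sector. We never need its explicit form. The form fields and branes may depend on $x$ and $y$ in any way, or they may be truncated to their light modes, whose internal profiles do not depend on $g_{\mu\nu}$, $\rho$ or $\tau$. The only field equations we use are
\begin{equation}
R_{\mu\nu}=P_{\mu\nu}+T_{\mu\nu}-\tfrac12g_{\mu\nu}T,\qquad
\tfrac32\,\Box\ln\rho=-\frac{\partial{\cal L}_m}{\partial\ln\rho},\qquad
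2\,\Box\ln\tau=-\frac{\partial{\cal L}_m}{\partial\ln\tau},
\label{eom}
\end{equation}
where $T_{\mu\nu}$ is the stress tensor of ${\cal L}_m$.

One combination of moduli plays a special role:
\begin{equation}
s\equiv\tfrac16\ln\rho+\tfrac23\ln\tau .
\label{s}
\end{equation}
Since $\frac23(\frac16)^2+\frac12(\frac23)^2=\frac{13}{54}$, the Cauchy-Schwarz inequality gives
\begin{equation}
P_{\mu\nu}X^\mu X^\nu\ge\tfrac{54}{13}\,(X^\mu\partial_\mu s)^2\qquad\mbox{for every vector }X .
\label{CS}
\end{equation}

\subsection{The Slow-Roll Bound}\label{SR}

For fields at rest, ${\cal L}_m=-V$. The contributions of $H_3$, of $F_p$, and of the D6-branes and O6-planes scale as
\begin{equation}
V_3\propto\rho^{-3}\tau^{-2},\qquad V_p\propto\rho^{3-p}\tau^{-4}\quad(p=0,2,4,6),\qquad V_{\rm loc}\propto\pm\tau^{-3}.
\label{scalings}
\end{equation}
HKTT observed that
\begin{equation}
-\rho\,\partial_\rho V-3\tau\,\partial_\tau V=9V+\sum_pp\,V_p\ge9V,
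\label{HKTTid}
\end{equation}
which yields $\eV\ge\frac{27}{13}$ for $V>0$.

This constant cannot be raised. Take a Calabi-Yau with no complex structure moduli, with $F_0$ and $H_3$ cancelling the tadpole and $F_2=F_4=F_6=0$. Add pairs of D6-branes and anti-D6-branes on special Lagrangian cycles until $V_{\rm loc}\ge0$. Then $V$ is stationary in all fields except $\rho$ and $\tau$, and
\begin{equation}
\eV=3\xi^2+\tfrac14(3-\xi)^2,\qquad\xi\equiv(V_3-V_0)/V .
\end{equation}
As $\tau^2/\rho^6$ varies, $\xi$ takes every value in $(-1,1)$, and $\xi=\frac3{13}$ gives $\eV=\frac{27}{13}$. What can be removed from the theorem is its assumption that the fields are nearly homogeneous and nearly at rest.

\section{No-Go Theorem}\label{Nogo}

Let $u$ be a unit timelike vector field and $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. We write $\dot f=u^\mu\partial_\mu f$, $D_\mu f=h_\mu{}^\nu\partial_\nu f$ and $R_{uu}=R_{\mu\nu}u^\mu u^\nu$. The total energy density $\En$ and mean pressure $\Pre$ seen by $u$ are defined by the Einstein tensor, so that
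\begin{equation}
R_{uu}=\tfrac12(\En+3\Pre),\qquad h^{\mu\nu}R_{\mu\nu}=\tfrac32(\En-\Pre).
\label{EP}
\end{equation}

\subsection{Energy Inequality}

For a constant $\gamma$, define
\begin{equation}
M^{\mu\nu}=(1+3\gamma)\,u^\mu u^\nu+\gamma\,h^{\mu\nu}.
\end{equation}
This has trace $-1$, and $M^{\mu\nu}R_{\mu\nu}=R_{uu}+3\gamma(\En+\Pre)$. Combining the three equations (\ref{eom}) gives the identity
\begin{equation}
R_{uu}+3\gamma(\En+\Pre)-\Box s=M^{\mu\nu}P_{\mu\nu}+{\cal Q},
\label{identity}
\end{equation}
where
\begin{equation}
{\cal Q}\equiv\big(M_{\mu\nu}+\tfrac12g_{\mu\nu}\big)T^{\mu\nu}+\frac19\frac{\partial{\cal L}_m}{\partial\ln\rho}+\frac13\frac{\partial{\cal L}_m}{\partial\ln\tau}.
\label{Q}
\end{equation}
For fields at rest ${\cal Q}=\frac19\sum_pp\,V_p$, by (\ref{HKTTid}). We will show that ${\cal Q}\ge0$ for \emph{every} matter configuration, provided $\gamma\ge-\frac19$.

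The idea is to read ${\cal Q}$ as a variation of the 10-dimensional action. Let $\psi(x)\ge0$ have compact support. Hold the gauge potentials and brane embeddings fixed, and vary
\begin{equation}
\delta g_{\mu\nu}=\psi\,(2M_{\mu\nu}+g_{\mu\nu}),\qquad\delta\ln\rho=\tfrac19\psi,\qquad\delta\ln\tau=\tfrac13\psi .
\end{equation}
The matter action changes by $\int d^4x\sqrt{-g}\,\psi\,{\cal Q}$. By (\ref{ansatz}), the same variation reads $\delta\phi=-\frac16\psi$ and $\delta G_{AB}=\psi\,k_{AB}$ in 10 dimensions. In an orthonormal frame adapted to $u$ and to the compact space, $k^A{}_B$ is diagonal with entries
\begin{equation}
\kappa_0=-\tfrac53-6\gamma,\qquad\kappa_{1,2,3}=\tfrac13+2\gamma,\qquad\kappa_{4,\ldots,9}=\tfrac19 .
\label{kappa}
\end{equation}
This tensor is traceless, so $\sqrt{-G}$ is unchanged. Moreover, for $\gamma\ge-\frac19$ the quadratic form $k_{AB}-\frac19G_{AB}$ is positive semi-definite. Hence
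\begin{equation}
k(n,n)\ge\tfrac19\qquad\mbox{for every spacelike unit vector }n .
\label{kn}
\end{equation}
If $W$ is a timelike subspace of codimension $c$, its normals are spacelike, and tracelessness gives
\begin{equation}
\tr_Wk=-\tr_{W^\perp}k\le-\frac c9 .
\label{trW}
\end{equation}
We now take the ingredients in turn.

\emph{Form fields.} A field strength $F$ enters the Lagrangian density as $-\frac14\sqrt{-G}\,e^{-b\phi}|F|^2$, with $b=0$ for R-R fields and $b=2$ for $H_3$. Label its orthonormal components $F_I$ by sets $I$ of indices. The variation is $\frac14\psi\sqrt{-G}\,e^{-b\phi}\sum_Ic_IF_I^2$, where
\begin{equation}
c_I=\sum_{A\in I}\kappa_A-\frac b6\quad\mbox{if }0\notin I,\qquad\quad
c_I=\sum_{A\notin I}\kappa_A+\frac b6\quad\mbox{if }0\in I .
\label{cI}
\end{equation}
The second expression uses $\sum_A\kappa_A=0$. Only spatial indices appear in these sums, and each contributes at least $\frac19$. So $c_I\ge0$ for the R-R fields, and $c_I\ge\frac39-\frac13=0$ for $H_3$. This covers the fluxes, the axions and the R-R vectors, with all their couplings.

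\emph{O6-planes.} The worldvolume contains the four spacetime directions and three internal ones. Therefore $\tr_Wk=-\frac13$, and
\begin{equation}
\delta\ln\big(e^{-\phi}\sqrt{-G_7}\big)=\psi\big(\tfrac16+\tfrac12\tr_Wk\big)=0 .
\label{O6}
\end{equation}
The only source of negative energy drops out of ${\cal Q}$.

\emph{D-branes and strings.} Consider a D$p$-brane with tangent space $W$, in any orientation and at any velocity. Appendix \ref{App} shows that worldvolume flux can only lower the variation of the logarithm of the DBI density. Together with (\ref{trW}) this gives
\begin{equation}
\delta\ln\Big(e^{-\phi}\sqrt{-\det(G+{\cal F})}\Big)\le\psi\big(\tfrac16+\tfrac12\tr_Wk\big)\le\psi\,\frac{p-6}{18}.
\label{Dp}
\end{equation}
The action (\ref{DBI}) is negative, so its variation is non-negative for $p\le6$. The same holds for a fundamental string, whose action has no dilaton factor and for which $\tr_Wk<0$. Yang-Mills fields also contribute non-negatively, as shown in Appendix \ref{App}.

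Since $\psi\ge0$ was arbitrary, ${\cal Q}\ge0$. For $\gamma\ge0$ we can apply (\ref{CS}) to each term of $M^{\mu\nu}P_{\mu\nu}$, and (\ref{identity}) becomes
\begin{equation}
R_{uu}+3\gamma(\En+\Pre)-\Box s\ge\tfrac{54}{13}\big[(1+3\gamma)\,\dot s^2+\gamma\,|Ds|^2\big].
\label{family}
\end{equation}
In particular, \emph{every solution satisfies, at every point and for every unit timelike vector $u$,}
\begin{equation}
R_{uu}-\Box s\ge\tfrac{54}{13}\,\dot s^2 .
\label{SEC}
\end{equation}

For homogeneous fields momentarily at rest, $R_{uu}=-V$ and $\Box s=\nabla s\cdot\nabla V$, where the gradients are in field space and $|\nabla s|^2=\frac{13}{54}$. Then (\ref{SEC}) gives back $\eV\ge\frac{27}{13}$.

The inequality also has a geometric meaning. Let $\tilde g=e^{-2s}g$ and $f=-2s$. The standard Weyl transformation formulas give
\begin{equation}
\tilde R_{\mu\nu}+\tilde\nabla_\mu\tilde\nabla_\nu f-\tfrac7{13}\,\partial_\mu f\,\partial_\nu f=R_{\mu\nu}+g_{\mu\nu}\Box s-\tfrac{54}{13}\,\partial_\mu s\,\partial_\nu s .
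\end{equation}
So (\ref{SEC}) is the Bakry-\'Emery strong energy condition \cite{Case,WW} for $\tilde g$, with effective dimension $4+\frac{13}7$. The theory behaves like a compactification with no negative tension objects and with $\frac{13}7$ extra dimensions.

\subsection{Proof of No-Go Theorem}\label{Proof}

Let $u$ be the unit normal to a foliation with lapse $\alpha$. Define the local Hubble rate $H=\frac13\nabla_\mu u^\mu$, and let $\sigma^2\ge0$ be the square of the shear tensor. The Raychaudhuri equation and the decomposition of $\Box s$ read
\begin{align}
3\dot H&=-3H^2-\sigma^2-R_{uu}+\nabla_\mu D^\mu\ln\alpha,\label{Ray}\\
\Box s&=-\ddot s-3H\dot s+\nabla_\mu D^\mu s .\label{box}
\end{align}
Inserting these in (\ref{SEC}) gives
\begin{equation}
3\dot H-\ddot s\le-3H^2+3H\dot s-\tfrac{54}{13}\dot s^2+\nabla_\mu D^\mu(\ln\alpha-s).
\label{master}
\end{equation}

The last term is the only one that knows about inhomogeneity, and it vanishes if $\alpha=e^s$. This slicing can always be constructed. Choose any spacelike hypersurface $\Sigma$ and follow the geodesics of $\tilde g$ normal to it. Up to the first focal point, they define Gaussian normal coordinates for $\tilde g$, in which $g$ has lapse $e^s$. We call these curves the \emph{comoving worldlines} of $\Sigma$. In a homogeneous universe they are the usual comoving observers. If $\Sigma$ is closed and achronal, every event in its future domain of dependence is reached by one of them with no earlier focal point (\cite{ONeill}, Theorem 14.44).

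Consider a stretch of a comoving worldline on which $H>0$. Let $N=\int H\,dt$ count e-folds, with $t$ the proper time of $g$, and let a prime denote $d/dN$. With $v=s'$ and $\eH=-H'/H$, eq.~(\ref{master}) becomes
\begin{equation}
v'\ge q(v)-\eH\,(3-v),\qquad q(v)\equiv\tfrac{54}{13}v^2-3v+3>0 .
\label{Riccati}
\end{equation}
If $\eH$ is small, this drives $v$ to infinity in a finite number of e-folds. To make that quantitative, note that the quadratic $q(v)-\epsilon(3-v)$ has discriminant $\frac1{13}(13\epsilon^2+570\epsilon-531)$. The discriminant vanishes at $\epsilon=\epsilon_*$ and at $\epsilon=-\epsilon_\dagger$, where
\begin{equation}
\epsilon_*=\frac{72\sqrt{17}-285}{13}\approx0.9126,\qquad\epsilon_\dagger=\frac{72\sqrt{17}+285}{13}\approx44.76 .
\end{equation}
At both values the quadratic is non-negative for all $v$, which means that
\begin{equation}
-\frac1{\epsilon_\dagger}\le\frac{3-v}{q(v)}\le\frac1{\epsilon_*}.
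\end{equation}
Dividing (\ref{Riccati}) by $q(v)$, we find
\begin{equation}
\frac{v'}{q(v)}\ge1-\frac{\max(\eH,0)}{\epsilon_*}-\frac{\max(-\eH,0)}{\epsilon_\dagger}.
\end{equation}
Now integrate along the stretch. Whatever the initial and final values of $v$, the left side gives less than $\int_{-\infty}^\infty dv/q=2\pi\sqrt{13/531}$. The integrals of $\max(\pm\eH,0)$ are the total fall $\Dd$ and total rise $\Du$ of $\ln H$. This proves the no-go theorem:

\medskip
\noindent\emph{In any solution, on any stretch of a comoving worldline with $H>0$ and no focal point, the number of e-folds satisfies}
\begin{equation}
N<2\pi\sqrt{\frac{13}{531}}+\frac{\Dd}{\epsilon_*}+\frac{\Du}{\epsilon_\dagger}.
\label{QED}
\end{equation}

Numerically this is (\ref{intro}). No condition has been placed on the initial data, the spatial curvature or the sign of $V$, and the moduli have disappeared from the statement. If $H$ decreases from $H_i$ to $H_f$, then $\Dd=\ln(H_i/H_f)$ and $\Du=0$. A phase with $|\eH|\le\delta<\epsilon_*$ has
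\begin{equation}
N<\frac{0.984}{1-\delta/\epsilon_*},
\end{equation}
so a phase with $|\eH|\le0.01$ cannot last even one e-fold.

\subsection{Other Observers}

In an inhomogeneous spacetime the local Hubble rate depends on the slicing, and one might worry that other observers see inflation. We give two versions of the theorem that do not refer to $\tilde g$.

The first uses slices of uniform expansion, as in the $\delta N$ formalism. Suppose a region is foliated by compact slices without boundary, labelled by $N$, with $H>0$ and lapse $\alpha=1/H$. The volume element then grows as $e^{3N}$ at every point, so the spatial average $\langle\cdot\rangle$ commutes with $d/dN$. Any vector tangent to the slices obeys $\alpha\nabla_\mu X^\mu=D_i(\alpha X^i)$, where $D_i$ is the covariant derivative on the slice. Multiplying (\ref{master}) by $\alpha$ and averaging therefore removes its last term:
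\begin{equation}
\langle3H-\dot s\rangle'\le-3\langle H\rangle+3\langle\dot s\rangle-\tfrac{54}{13}\langle\dot s^2/H\rangle .
\end{equation}
By Cauchy-Schwarz, $\langle\dot s^2/H\rangle\ge\langle\dot s\rangle^2/\langle H\rangle$. We recover (\ref{Riccati}) with $v=\langle\dot s\rangle/\langle H\rangle$ and $\eH=-\langle H\rangle'/\langle H\rangle$. \emph{Hence (\ref{QED}) also holds for the averaged Hubble rate $\langle H\rangle$.}

The second version is local and allows any observer field $u$. Multiply (\ref{family}) by $\chi^2$, where $\chi$ has compact support, and integrate over spacetime. We have
\begin{equation}
\int\chi^2\,\Box s=\int2\chi\,(\dot\chi\,\dot s-D\chi\cdot Ds).
\end{equation}
Completing the squares in $\dot s$ and $Ds$ gives, for every $\gamma>0$,
\begin{equation}
\int d^4x\sqrt{-g}\,\left\{\chi^2\big[R_{uu}+3\gamma(\En+\Pre)\big]+\frac{13}{54}\left[\frac{\dot\chi^2}{1+3\gamma}+\frac{|D\chi|^2}{\gamma}\right]\right\}\ge0 .
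\label{smeared}
\end{equation}
This is a constraint on the spacetime metric alone.

Suppose that throughout an open region $U$ the observers $u$ see an inflationary equation of state,
\begin{equation}
\En\ge3H_0^2>0,\qquad\En+\Pre\le\tfrac23\,\delta\,\En,\qquad0<\delta<1 .
\end{equation}
In flat FRW the second condition is $\eH\le\delta$. Choose $\gamma=(1-\delta)/4\delta$. Then
\begin{equation}
R_{uu}+3\gamma(\En+\Pre)=-\En+\big(\tfrac32+3\gamma\big)(\En+\Pre)\le-\tfrac32(1-\delta)H_0^2 .
\end{equation}
The last bracket in (\ref{smeared}) is at most $(\dot\chi^2+|D\chi|^2)/\gamma$. The Riemannian metric $g_{\mu\nu}+2u_\mu u_\nu$ has the same volume form as $g$, and in it $|\nabla\chi|^2=\dot\chi^2+|D\chi|^2$. \emph{Hence the lowest Dirichlet eigenvalue of the Laplacian of this metric on $U$ satisfies}
\begin{equation}
\lambda_1(U)\ge\frac{81}{52}\,\frac{(1-\delta)^2}{\delta}\,H_0^2 .
\label{lambda}
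\end{equation}

A large eigenvalue means a small region. Suppose $U$ contains a compact ball of radius $2r$ in this metric, whose volume is at most $C$ times that of the concentric ball of radius $r$. In flat space $C=16$. With $d$ the distance from the center, the trial function $\chi=\min(r,2r-d)$ on the larger ball gives $\lambda_1\le C/r^2$, and so
\begin{equation}
H_0\,r\le\frac{\sqrt{52\,C\,\delta}}{9\,(1-\delta)} .
\end{equation}
For small $\delta$ the region cannot hold a Hubble volume for a Hubble time. This also excludes inflation in an isolated patch, such as the core of a topological defect.

\subsection{Flat and Closed Universes}\label{Flat}

Since $\epsilon_*$ is slightly below one, (\ref{QED}) leaves room for very weak acceleration. We now show that this requires negative spatial curvature or gradients of the geometric moduli.

Take the extreme value $\gamma=-\frac19$ in (\ref{identity}). Using ${\cal Q}\ge0$, (\ref{EP}) and (\ref{CS}), we get
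\begin{equation}
\tfrac79R_{uu}-\tfrac29\En-\Box s\ge\tfrac{36}{13}\dot s^2-\tfrac19h^{\mu\nu}P_{\mu\nu}.
\end{equation}
Insert (\ref{Ray}), (\ref{box}) and the Gauss equation $2\En=R^{(3)}+6H^2-\sigma^2$. The divergence terms now cancel for lapse $\alpha=e^{9s/7}$, leaving
\begin{equation}
\tfrac73\dot H-\ddot s\le-3H^2+3H\dot s-\tfrac{36}{13}\dot s^2-\tfrac19\big(R^{(3)}-h^{\mu\nu}P_{\mu\nu}\big).
\end{equation}
Suppose that $R^{(3)}\ge h^{\mu\nu}P_{\mu\nu}$. This holds in flat or closed FRW universes and in Bianchi I universes, if $\rho,\tau,z^a$ are homogeneous. The axions, gauge fields and branes need not be homogeneous. Then for $H>0$,
\begin{equation}
v'\ge\tfrac{36}{13}v^2-3v+3-\eH\big(\tfrac73-v\big).
\label{Riccati2}
\end{equation}
The right side has discriminant $\frac1{13}(13\eH-15)(\eH+21)$. Repeating the steps of Section \ref{Proof} gives
\begin{equation}
N<2\pi\sqrt{\frac{13}{315}}+\frac{13}{15}\Dd+\frac1{21}\Du .
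\label{QED2}
\end{equation}
The threshold has risen from $\epsilon_*$ to $\frac{15}{13}$, which exceeds one.

In flat FRW we can say more. The limit $\gamma\to\infty$ of (\ref{family}) is $\En+\Pre\ge\frac{54}{13}\dot s^2$, and $\dot H=-\frac12(\En+\Pre)$. Hence $\eH\ge\frac{27}{13}v^2$ and $\Du=0$. Between any two times in an expanding phase, (\ref{QED2}) gives
\begin{equation}
\ln\frac{(aH)_f}{(aH)_i}=N-\Dd<2\pi\sqrt{\frac{13}{315}}<1.28 .
\end{equation}
\emph{The comoving Hubble radius can never shrink by more than a factor of $3.6$.}

During acceleration $\eH\le1$, so $|v|\le v_0\equiv\sqrt{13/27}$. Then (\ref{Riccati2}) gives $v'\ge\frac{36}{13}v^2-2v+\frac23>0$, and the accelerating phase lasts
\begin{equation}
N\le\sqrt{\frac{13}{11}}\,\left[\arctan\frac{36v-13}{\sqrt{143}}\right]_{-v_0}^{v_0}<2.24 .
\end{equation}

\section{Evading the No-Go Theorem}\label{Evade}

\subsection{Additional Ingredients}

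Any model that inflates must violate (\ref{SEC}), and the proof tells us by how much. Suppose new ingredients add a term $-{\cal W}$ to its right side. This adds $-{\cal W}/H^2$ to the right side of (\ref{Riccati}). Since $q\ge\frac{59}{24}$, the theorem becomes
\begin{equation}
N<0.984+1.096\,\Dd+0.023\,\Du+\frac{24}{59}\int\frac{\max({\cal W},0)}{H^2}\,dN .
\label{budget}
\end{equation}
\emph{In the limit of many e-folds at nearly constant $H$, the mean of $\max({\cal W},0)/H^2$ must be at least $\frac{59}{24}$, whatever the mechanism of inflation.}

A potential term with $(-\rho\partial_\rho-3\tau\partial_\tau)V_i=w_iV_i$ contributes $(1-w_i/9)V_i$ to ${\cal W}$. The weights of the ingredients proposed in \cite{HKTT} were computed there. Treating these ingredients as contributions to the potential, we have
\begin{equation}
{\cal W}=\tfrac19\big(V_{\rm NS5}+V_{\rm D8}+|V_{\rm O4}|\big)+\tfrac29V_f+\tfrac49V_Q+\tfrac23V_R ,
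\end{equation}
where $V_f$ comes from geometric flux and $V_Q,V_R$ from non-geometric fluxes. A model that relies on NS 5-branes alone thus needs $V_{\rm NS5}\gtrsim22H^2$ on average. This is more than seven times the critical density, so most of it must be cancelled by the O6-planes.

The D8-branes and NS 5-branes here must fill spacetime. Appendix \ref{App} shows that domain walls and strings made from them still obey (\ref{family}), so a network of such defects cannot evade (\ref{QED}).

\subsection{An Example}\label{Example}

One might expect a better proof to replace $\epsilon_*$ by one. We show that no argument based only on the scalings (\ref{scalings}) can do so. The example is in the spirit of solid inflation \cite{Gruzinov,Solid}. It has the form (\ref{L4}), but we do not claim that it arises from a Calabi-Yau manifold.

Take four shape moduli $\varphi,\zeta^1,\zeta^2,\zeta^3$, with
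\begin{equation}
{\cal G}=d\varphi^2+e^{2\nu\varphi}d\zeta^id\zeta^i,\qquad V=V_3+V_0=e^{-2\mu\varphi}\left(\frac{A_3}{\rho^3\tau^2}+\frac{A_0\,\rho^3}{\tau^4}\right).
\end{equation}
The potential has $\eV\ge\frac{27}{13}$ everywhere. We look for a flat FRW solution with $a\propto t^{1/\epsilon}$ and $\zeta^i=\beta x^i$, which solves the $\zeta^i$ equations and has an isotropic stress tensor. Let $\tau\propto\rho^3$ with $V_3:V_0=8:5$, and let $s'=v$ and $\varphi'=w$ be constants. Define
\begin{equation}
Z=\frac V{H^2},\qquad Y=\frac{3\beta^2e^{2\nu\varphi}}{2a^2H^2}.
\end{equation}
The remaining equations are
\begin{align}
3&=\tfrac{27}{13}v^2+\tfrac12w^2+Z+Y,&\epsilon&=\tfrac{27}{13}v^2+\tfrac12w^2+\tfrac13Y,\nonumber\\
(3-\epsilon)v&=Z,&(3-\epsilon)w&=2\mu Z-2\nu Y,\nonumber\\
\epsilon&=\tfrac{27}{13}v+\mu w,&1-\epsilon&=\nu w .
\end{align}
The first line contains the Einstein equations. The second contains the equations for $\rho$ and $\tau$, which coincide, and the equation for $\varphi$. The third states that $Z$ and $Y$ are constant. Substitution shows that all six are solved by
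\begin{gather}
v=\tfrac{13}{108}(3-\epsilon),\qquad Z=\tfrac{13}{108}(3-\epsilon)^2,\qquad Y=\tfrac32(3-\epsilon-Z),\nonumber\\
w^2=\frac{13\epsilon^2+570\epsilon-531}{216},\qquad\mu=\frac{5\epsilon-3}{4w},\qquad\nu=\frac{1-\epsilon}w .
\end{gather}
For every $\epsilon\in(\epsilon_*,1)$ the quantities $w^2$, $Z$ and $Y$ are positive.

So there are models with the IIA scalings in which a flat universe accelerates forever, despite the HKTT bound. They have $N=\Dd/\epsilon$ with $\epsilon$ arbitrarily close to $\epsilon_*$. The coefficient $1/\epsilon_*$ in (\ref{QED}) is therefore optimal in this class.

The coefficient $\frac{13}{15}$ in (\ref{QED2}) is optimal in the same sense. Set $V=0$ and omit the $z^a$. Take three scalars with kinetic terms $\propto\rho^{-2}$ and three with kinetic terms $\propto\rho/\tau$, which are the scalings of $B$-field axions and of D6-brane positions. Let each triplet be proportional to $x^i$, with gradient energies $Y_1H^2$ and $Y_2H^2$. The equations for $\rho$ and $\tau$ are
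\begin{equation}
\tfrac32(3-\epsilon)(\ln\rho)'=2Y_1-Y_2,\qquad2(3-\epsilon)(\ln\tau)'=Y_2 .
\end{equation}
These and the Einstein equations are solved by $\rho\propto a^{2/13}$, $\tau\propto a^{6/13}$, $Y_1=\frac{180}{169}$ and $Y_2=\frac{288}{169}$, with $\epsilon=\frac{15}{13}$.

\section{Type IIB Compactifications}\label{IIB}

The method applies equally to unwarped type IIB Calabi-Yau orientifolds with 3-form and 5-form field strengths, D3-branes and O3-planes \cite{GKP}. Here we use the 10-dimensional Einstein frame, with
\begin{equation}
ds_{10}^2=\rho^{-3}g_{\mu\nu}\,dx^\mu dx^\nu+\rho\,\hat g_{mn}\,dy^mdy^n ,
\end{equation}
and count the axio-dilaton among the $z^a$. The volume contributes $6\,\partial_\mu\!\ln\rho\,\partial_\nu\!\ln\rho$ to $P_{\mu\nu}$. We take $\gamma=0$, $s=\ln\rho$ and $\delta\ln\rho=\frac16\psi$. Then (\ref{identity}) holds, with ${\cal Q}$ generated by
\begin{equation}
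\kappa_0=-\tfrac32,\qquad\kappa_{1,2,3}=\tfrac12,\qquad\kappa_{4,\ldots,9}=\tfrac16 .
\end{equation}

Now $\tr\,k=1$, and $k(n,n)\ge\frac16$ for spacelike unit vectors. The coefficients (\ref{cI}) become $\sum_{A\in I}\kappa_A-\frac12$ if $0\notin I$, and $\sum_{A\notin I}\kappa_A-\frac12$ if $0\in I$. For 3-forms and 5-forms each sum has at least three terms, so both are non-negative. An O3-plane has $\tr_Wk=0$ and drops out. A D3-brane has $\tr_Wk\le1-\frac66=0$, and the argument of Appendix \ref{App} applies to its worldvolume flux. Thus ${\cal Q}\ge0$, and
\begin{equation}
R_{uu}-\Box s\ge6\,\dot s^2 .
\end{equation}
Section \ref{Proof} goes through with $q=6v^2-3v+3$. The discriminant is now $\epsilon^2+66\epsilon-63$, which gives
\begin{equation}
N<\frac{2\pi}{\sqrt{63}}+\frac{\Dd}{24\sqrt2-33}+\frac{\Du}{24\sqrt2+33}.
\end{equation}
The threshold is $24\sqrt2-33\approx0.941$.

As stressed in \cite{HKTT}, the classical IIB potential leaves the volume unfixed, and realistic models rely on corrections that lie outside this analysis. Our result shows that those corrections cannot be replaced by relativistic D3-brane motion or by axion dynamics.

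\section{Discussion}\label{Disc}

We have shown that the obstruction found in \cite{HKTT} belongs to the full classical action, and not only to its potential. The O6-planes violate the 10-dimensional energy conditions, but they drop out of one combination of the field equations, to which every other standard ingredient contributes with the same sign. The result is the energy condition (\ref{SEC}) and the e-fold bound (\ref{QED}). Rapid turns, DBI kinetic terms, gauge fields, brane gases and spatial gradients are all covered at once.

The weak acceleration that (\ref{QED}) still permits is of no use for the horizon problem. If $H$ decreases monotonically, $aH$ can grow by at most a factor $2.7\,(H_i/H_f)^{0.096}$. Even if $H$ falls by 43 orders of magnitude, from the Planck scale to its value at nucleosynthesis, this is less than $10^5$. Inflation ending that late would need a factor above $10^7$.

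The limits of the result should be kept in mind. It concerns the classical theory (\ref{action}) reduced on (\ref{ansatz}). We have not included warping, $\alpha'$ and loop corrections, or commutator potentials for non-abelian brane positions. Since $V$ can be a small difference of large terms, a correction that is small compared with those terms may still matter. Eq.~(\ref{budget}) gives the relevant criterion, which is that its contribution to ${\cal W}$ be comparable to $H^2$.

One question remains open. We proved that $\epsilon_*$ is optimal given only the dependence on the volume and dilaton. For actual Calabi-Yau moduli spaces the best threshold lies between $\epsilon_*\approx0.913$ and $1$, since a Minkowski vacuum in Milne slicing has $\eH=1$ forever. Closing this gap would require information about the shape moduli, which we have not used.

\appendix

\section{Brane Actions}\label{App}

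\subsection{Worldvolume Flux}

Here we prove the first inequality in (\ref{Dp}). The 2-form ${\cal F}$ is independent of the metric and dilaton, so
\begin{equation}
\delta\ln\sqrt{-\det(G+{\cal F})}=\tfrac12\,\psi\,\Theta^{ab}k_{ab},
\end{equation}
where $\Theta^{ab}$ is the symmetric part of $(G+{\cal F})^{-1}$. We must show that $\Theta^{ab}k_{ab}\le\tr_Wk$.

Both sides are continuous in ${\cal F}$, so it suffices to treat the dense set on which ${\cal F}^a{}_b$ is diagonalizable over the complex numbers. There $W$ splits orthogonally into the kernel of ${\cal F}$, spacelike planes $\Pi_i$ with magnetic fields $B_i$, and at most one timelike plane $\Pi_0$ with electric field $E$. In an orthonormal frame
\begin{equation}
-\det(G+{\cal F})=(1-E^2)\prod_i(1+B_i^2),
\end{equation}
so $E^2<1$. Inverting each block gives
\begin{equation}
\Theta^{ab}k_{ab}=\tr_Wk+\frac{E^2}{1-E^2}\,\tr_{\Pi_0}k-\sum_i\frac{B_i^2}{1+B_i^2}\,\tr_{\Pi_i}k .
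\end{equation}
By (\ref{kn}) each $\tr_{\Pi_i}k$ is positive, and by (\ref{trW}) $\tr_{\Pi_0}k\le-\frac89$. Both corrections are therefore non-positive, as required. In Section \ref{IIB} the same holds, since there $\tr_{\Pi_0}k\le1-\frac86<0$.

\subsection{Yang-Mills Fields and Defects}

On a stack of D6-branes at rest, the Yang-Mills Lagrangian density is a negative multiple of $e^{-\phi}\sqrt{-G_7}\,\tr F^2$. The prefactor is invariant by (\ref{O6}). We may choose the frame of (\ref{kappa}) to be adapted to the stack. A magnetic component $F_{AB}$ then enters the variation with coefficient $\kappa_A+\kappa_B>0$. An electric component $F_{0B}$ enters with coefficient $-\kappa_0-\kappa_B$, which is the sum of the other eight $\kappa_A$ and is also positive.

Finally, let $\gamma\ge0$. On the four spacetime directions $k=\frac13G+2\tau^{-2}M$, with $M$ positive semi-definite. So $k(n,n)\ge\frac13$ for any spacelike unit vector $n$ along spacetime. A brane that wraps an internal cycle and appears in 4 dimensions as a wall, string or particle has such a normal. For a D8-brane this gives $\tr_Wk\le-\frac13$, so the middle expression in (\ref{Dp}) is non-positive. For an NS 5-brane with action $-\mu_5\int e^{-2\phi}\sqrt{-G_6}$, the other three normals give $\tr_Wk\le-\frac13-\frac39=-\frac23$, and
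\begin{equation}
\delta\ln\big(e^{-2\phi}\sqrt{-G_6}\big)=\psi\big(\tfrac13+\tfrac12\tr_Wk\big)\le0 .
\end{equation}
These defects may therefore be included in (\ref{family}), (\ref{QED}) and (\ref{lambda}). They are not covered by Section \ref{Flat}, which uses $\gamma<0$.

\end{document}
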